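\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ul}{\underline}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Uapp}{U_{\rm app}}
\newcommand{\Url}{U_{\rm RL}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the rigid-lid approximation\\ for two shallow layers with small density contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two shallow layers of fluid have nearly the same density, their upper surface hardly moves, and it is customary to replace it by a rigid lid. Duch\^ene justified this practice for the one-dimensional Saint-Venant system, with an error of the order of the square root of the density contrast. We give a shorter proof, which stays in the original unknowns and can be checked by hand. Only one nonlinear term of the system is singular, and the commutator it generates in Sobolev estimates is removed by adding the same function to both velocities. This yields a stability estimate which is uniform in the density contrast and does not require well-prepared data. The theorem follows by comparing the solution with zero, with its own translates, and with the rigid-lid flow.
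\end{abstract}

\section{Introduction}

\subsection{Motivation}
Two superposed layers of fluid carry surface waves and interface waves. If the densities are close, as they are in the ocean, the former travel much faster than the latter, and the rigid-lid approximation discards them. Justifying it is a problem of singular limits. The classical theory~\cite{KlainermanMajda81} is simplest when the large terms form a skew-symmetric operator with constant coefficients. In the two-layer Saint-Venant system they have variable coefficients, and the direct energy method controls the flow only for a time which vanishes with the density contrast.

Duch\^ene~\cite{Duchene14} overcame this difficulty for well-prepared data of large amplitude. His proof rewrites the system in terms of the shear velocity and the total momentum, and transports a symmetrizer through this nonlinear change of variables. The two decisive properties of the new symmetrizer are verified by computer algebra. The energy estimate then treats fast and slow components separately. It needs a uniform bound on the time derivative of the whole solution, so that existence and convergence have to be proved together. In~\cite{Duchene16} he extended the analysis to several layers, two dimensions and ill-prepared data, for sufficiently small shear. That proof keeps a change of variables of the same kind, and builds the symmetrizer from spectral projections and perturbation theory. We know of no other proof.

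The proof below uses no nonlinear change of variables, no spectral analysis and no machine computation. It rests on one stability estimate, Lemma~\ref{L.stab}, whose new ingredient is the explicit correction~\eqref{defZ} of the differentiated unknown. The only results quoted without proof are the usual calculus inequalities in Sobolev spaces and the classical local theory of symmetrizable systems at fixed values of the parameters.

Several ingredients are borrowed. The symmetrizer~\eqref{defSJ} is the one used in~\cite[Appendix~A]{Duchene14} for the non-uniform theory; see also~\cite{Duchene10,Monjarret,ABD24}. The factorization~\eqref{factor} expresses the known Hamiltonian structure of the equations~\cite{CGK05}. That one can exploit a symmetrizer which depends essentially on slow variables alone is known from~\cite{MetivierSchochet01,Duchene16}. Our approximate solution is a variant of those in~\cite{Duchene14,Duchene16}. Finally, correcting a differentiated unknown by a lower-order term is in the spirit of Alinhac's good unknown~\cite{Alinhac89}, and the exact linearization of a quadratic flux at the midpoint is familiar from Roe's work~\cite{Roe81}.

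\subsection{Presentation of the models, and main result}

\paragraph{The free-surface system.}
Let $\zeta_1,\zeta_2$ be the deformations of the surface and of the interface, and $u_1,u_2$ the velocities in the upper and lower layers. They depend on $t\geq0$ and $x\in\RR$, and obey
\begin{equation}\label{FS}
\left\{\begin{array}{l}
\alpha\partial_t\zeta_1+\partial_x(h_1u_1+h_2u_2)=0,\\[2pt]
\partial_t\zeta_2+\partial_x(h_2u_2)=0,\\[2pt]
\partial_tu_1+\alpha\vr^{-2}\partial_x\zeta_1+\epsilon u_1\partial_xu_1=0,\\[2pt]
\partial_tu_2+(\gamma+\delta)\partial_x\zeta_2+\gamma\alpha\vr^{-2}\partial_x\zeta_1+\epsilon u_2\partial_xu_2=0,
\end{array}\right.
\qquad \vr\equiv\sqrt{\frac{1-\gamma}{\gamma+\delta}},
\end{equation}
with depths $h_1=1+\epsilon\alpha\zeta_1-\epsilon\zeta_2$ and $h_2=\delta^{-1}+\epsilon\zeta_2$. Here $\gamma$ and $\delta$ are the ratios (upper to lower) of the densities and of the depths at rest, while $\epsilon$ and $\epsilon\alpha$ measure the amplitudes of the interface and of the surface. The limit of interest is $\vr\to0$.

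\paragraph{The rigid-lid system.}
Under a lid, the interface $\eta$ and the shear velocity $v$ obey (see~\cite{BLS08})
\begin{equation}\label{RL}
\left\{\begin{array}{l}
\displaystyle\partial_t\eta+\partial_x\Big(\frac{\bar h_1\bar h_2}{\bar h_1+\gamma\bar h_2}\,v\Big)=0,\\[10pt]
\displaystyle\partial_tv+(\gamma+\delta)\partial_x\eta+\frac\epsilon2\partial_x\Big(\frac{\bar h_1^2-\gamma\bar h_2^2}{(\bar h_1+\gamma\bar h_2)^2}\,v^2\Big)=0,
\end{array}\right.
\end{equation}
with depths $\bar h_1=1-\epsilon\eta$ and $\bar h_2=\delta^{-1}+\epsilon\eta$.

\paragraph{Main result.} A real number $s>3/2$ is fixed throughout.

\begin{Theorem}\label{T.mr}
Let $\delta_{\min},\delta_{\max},\gamma_{\min},M,h_0>0$, and
\[0<\alpha\leq1,\qquad \delta_{\min}\leq\delta\leq\delta_{\max},\qquad 0<\epsilon\leq1,\qquad\gamma_{\min}\leq\gamma<1.\]
Given $\zeta_1^0,\zeta_2^0,u_1^0,u_2^0\in H^{s+1}(\RR)$, let $h_1^0,h_2^0$ be the corresponding depths, $\bar h_1^0\equiv1-\epsilon\zeta_2^0$ and $v^0\equiv u_2^0-\gamma u_1^0$. Assume that
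\begin{equation}\label{condE}
|\zeta_2^0|_{H^{s+1}}+|v^0|_{H^{s+1}}\leq M,\qquad
\frac\alpha\vr|\zeta_1^0|_{H^{s+1}}+|\gamma h_1^0u_1^0+h_2^0u_2^0|_{H^{s+1}}\leq M\vr,
\end{equation}
and that the following hyperbolicity conditions, one for each system, hold on $\RR$:
\begin{align}
h_1^0&\geq h_0, & h_2^0-\epsilon^2\frac{|u_2^0-u_1^0|^2}{\gamma+\delta}&\geq h_0,\label{condFS}\\
\bar h_1^0&\geq h_0, & (\bar h_1^0+\gamma h_2^0)^3-\epsilon^2\frac{\gamma(1+\delta^{-1})^2|v^0|^2}{\gamma+\delta}&\geq h_0.\label{condRL}
\end{align}
Then there are $T\in(0,1]$ and $C>0$, with $T^{-1}$ and $C$ non-decreasing functions of $M$, $h_0^{-1}$, $\delta_{\min}^{-1}$, $\delta_{\max}$, $\gamma_{\min}^{-1}$ alone, such that:
\begin{enumerate}
\item System~\eqref{RL} with data $(\zeta_2^0,v^0)$ has a unique solution $(\eta,v)$ in
\[C([0,T/(\epsilon M)];H^{s+1})\cap C^1([0,T/(\epsilon M)];H^s).\]
\item System~\eqref{FS} with data $(\zeta_1^0,\zeta_2^0,u_1^0,u_2^0)$ has a unique solution in
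\[C([0,T_{\max});H^{s+1})\cap C^1([0,T_{\max});H^s),\qquad\text{where }T_{\max}>T/(\epsilon M).\]
\item At every time $t\in[0,T/(\epsilon M)]$,
\begin{align}
\frac\alpha\vr|\zeta_1|_{H^s}+|\gamma h_1u_1+h_2u_2|_{H^s}&\leq CM\vr\,(1+\vr t),\label{estfast}\\
|\eta-\zeta_2|_{H^s}+|v-(u_2-\gamma u_1)|_{H^s}&\leq CM\vr\,(1+\vr t).\label{estslow}
\end{align}
In particular, both quantities are at most $2CM\vr$ for $0\leq t\leq T/\max\{\epsilon M,\vr\}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
This is~\cite[Theorem~1.2]{Duchene14}, where items 2 and 3 are stated up to the time $T/\max\{\epsilon M,\vr\}$. There as here, the constants depend on the fixed index $s$ through the calculus inequalities. We omit the value $\alpha=0$, for which $\zeta_1$ disappears from~\eqref{FS} and cannot be unique. The proof in~\cite{Duchene14} omits it too, since it begins by rescaling to $\alpha=\vr$.
\end{Remark}

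\begin{Remark}\label{R.hyp}
The proof in~\cite{Duchene14} uses the rigid-lid hyperbolicity condition~\eqref{condRL}, but the statement there is printed with $h_1^0$ in place of $\bar h_1^0$. Since $|h_1^0-\bar h_1^0|\leq\epsilon M\vr^2$, the printed condition implies~\eqref{condRL}, with $h_0/2$, as soon as $\epsilon M\vr^2\leq c$, where $c^{-1}$ depends on the same quantities as $C$. So the distinction is immaterial for small density contrast. Moreover, item 2 and~\eqref{estfast} hold under the printed condition for all values of the parameters (Remark~\ref{R.end}).

For large contrast, the assertions about $(\eta,v)$ do require the correction. Take $\alpha=\delta=\epsilon=1$, $\gamma=1/2$, $\zeta_1^0=\zeta_2^0=4e^{-x^2}$, $u_1^0=0$ and $u_2^0=e^{-x^2}$. The printed hypotheses hold with $h_0=1/3$ and $M$ large. Yet $\bar h_1^0+\gamma h_2^0=\frac32-2e^{-x^2}$ vanishes at points where $\bar h_1^0h_2^0v^0=-6$, so that~\eqref{RL} is not even defined at $t=0$.
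\end{Remark}

\begin{Remark}\label{R.scaling}
Replace the unknowns by $\epsilon(\alpha\zeta_1/\vr,\zeta_2,u_1,u_2)$ and $\epsilon(\eta,v)$. This turns $(\alpha,\epsilon,M)$ into $(\vr,1,\epsilon M)$ and multiplies both sides of~\eqref{estfast} and~\eqref{estslow} by $\epsilon$. As $\epsilon M\leq M$ and the constants are non-decreasing in $M$, \emph{we assume from now on that $\alpha=\vr$ and $\epsilon=1$}. The bound $\alpha\leq1$ is never used.
\end{Remark}

\paragraph{Outline of the paper.}
Section~\ref{S.prelim} gathers the classical facts we need, and Section~\ref{S.proof} proves Theorem~\ref{T.mr}. The standard energy estimate for~\eqref{RL}, which involves no singular parameter, is recalled in Appendix~\ref{S.app}.

\paragraph{Notations.}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\RR)$, $\Lambda=(1-\partial_x^2)^{1/2}$ and $|f|_{H^\sigma}=|\Lambda^\sigma f|_{L^2}$, for scalar, vector or matrix functions. All constants may depend on $s,\delta_{\min}^{-1},\delta_{\max},\gamma_{\min}^{-1}$, and those implied by $\lesssim$ depend on nothing else. A constant $C(a,b,\dots)$ depends in addition, non-decreasingly, on its arguments, and $C_0$ stands for any constant of the form $C(M,h_0^{-1})$. For a symmetric matrix function, $S\geq\lambda$ means that $S-\lambda\Id$ is everywhere nonnegative. We set
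\[g\equiv\gamma+\delta,\qquad D\equiv1+\delta^{-1},\qquad\text{and note that}\quad 1-\gamma=g\vr^2,\quad\vr\lesssim1.\]

\section{Preliminary results}\label{S.prelim}

The next two statements are classical. For the first, see~\cite{KatoPonce88} and~\cite[Chapter~13]{Taylor}. For the second, see~\cite{Kato75}, \cite[Chapter~10]{BGS07} and~\cite[Chapter~16]{Taylor}.

\begin{Lemma}[Product and commutator estimates]\label{L.calc}
For $\sigma>1/2$, $H^\sigma(\RR)$ is an algebra embedded in $L^\infty$. If $f,\phi\in H^\sigma$ and $c+f\geq h>0$ for constants $c,h$, then $|\phi/(c+f)|_{H^\sigma}\leq C(c,h^{-1},|f|_{H^\sigma})|\phi|_{H^\sigma}$. For $\sigma>3/2$,
\begin{equation}\label{KP}
\big|[\Lambda^\sigma,f]\phi\big|_{L^2}\lesssim|f|_{H^\sigma}|\phi|_{H^{\sigma-1}}.
\end{equation}
The constants depend on $\sigma$.
\end{Lemma}

By the Leibniz rule,~\eqref{KP} gives, for $\partial=\partial_t$ or $\partial_x$,
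\begin{equation}\label{KP2}
\big|\partial\big([\Lambda^s,f]\phi\big)\big|_{L^2}\lesssim|\partial f|_{H^s}|\phi|_{H^{s-1}}+|f|_{H^s}|\partial\phi|_{H^{s-1}}.
\end{equation}

\begin{Proposition}[Local theory]\label{P.local}
Let $\Omega\subset\RR^n$ be an open set containing $0$. Let $A,S$ be smooth matrix functions on $\Omega$, with $S$ symmetric positive definite and $SA$ symmetric. If $U^0\in H^{s+1}$ takes its values in a compact subset of $\Omega$, then $\partial_tU+A[U]\partial_xU=0$ has a unique maximal $\Omega$-valued solution $U\in C([0,T_{\max});H^{s+1})\cap C^1([0,T_{\max});H^s)$ with data $U^0$. If $T_{\max}<\infty$, then either $|U|_{H^{s+1}}$ is unbounded, or the values of $U$ lie in no compact subset of $\Omega$.
\end{Proposition}

Item 1 of Theorem~\ref{T.mr} is the following known result~\cite{GLS10}, proved in Appendix~\ref{S.app}.

\begin{Proposition}[The rigid-lid system]\label{P.RL}
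Under the hypotheses of Theorem~\ref{T.mr}, there is $T_1>0$ with $T_1^{-1}\leq C_0$ such that~\eqref{RL} has a unique solution in $C([0,T_1/M];H^{s+1})\cap C^1([0,T_1/M];H^s)$ with data $(\zeta_2^0,v^0)$. It satisfies
\[\bar h_1,\bar h_2\geq h_0/2,\qquad|(\eta,v)|_{H^{s+1}}+|\partial_t(\eta,v)|_{H^s}\leq C_0M.\]
\end{Proposition}

For the free-surface system, put $U=(\zeta_1,\zeta_2,u_1,u_2)^\top$ and $w\equiv u_2-u_1$, and recall that now $h_1=1+\vr\zeta_1-\zeta_2$ and $h_2=\delta^{-1}+\zeta_2$. Then~\eqref{FS} reads $\partial_tU+\partial_xF(U)=0$, where the flux and its Jacobian matrix are
\[
F(U)=\begin{pmatrix}\vr^{-1}(h_1u_1+h_2u_2)\\ h_2u_2\\ \vr^{-1}\zeta_1+\frac12u_1^2\\ \gamma\vr^{-1}\zeta_1+g\zeta_2+\frac12u_2^2\end{pmatrix},\qquad
A[U]=\begin{pmatrix}u_1&w/\vr&h_1/\vr&h_2/\vr\\0&u_2&0&h_2\\1/\vr&0&u_1&0\\\gamma/\vr&g&0&u_2\end{pmatrix}.
\]
Multiplying the two symmetric matrices
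\begin{equation}\label{defSJ}
J\equiv\begin{pmatrix}0&0&\frac1{\gamma\vr}&\frac1\vr\\0&0&0&1\\\frac1{\gamma\vr}&0&0&0\\\frac1\vr&1&0&0\end{pmatrix},\qquad
S[U]\equiv\begin{pmatrix}\gamma&0&0&0\\0&g&0&w\\0&0&\gamma h_1&0\\0&w&0&h_2\end{pmatrix},
\end{equation}
one finds
\begin{equation}\label{factor}
A[U]=u_1\Id+JS[U].
\end{equation}
Hence $SA=u_1S+SJS$ is symmetric, and for each fixed $\vr$ Proposition~\ref{P.local} applies on the set $\Omega$ where $S[U]$ is positive definite. It says nothing on how $T_{\max}$ depends on $\vr$.

\section{Proof of the main result}\label{S.proof}

\noindent{\bf Strategy and discussion.}
In~\eqref{factor}, the large parameter occurs only in the constant symmetric matrix $J$, which drops out of $L^2$ estimates. At the level of $H^s$, one large commutator remains, and it occurs in the first equation only. Now, adding a function $\kappa$ to both velocities changes the total flux $h_1u_1+h_2u_2$ by $(h_1+h_2)\kappa$, and the total depth is constant up to $O(\vr)$. Such a shift can therefore absorb the commutator. We carry this out in Section~\ref{S.stab}, after turning the rigid-lid flow into an approximate solution of~\eqref{FS} in Section~\ref{S.cons}. Section~\ref{S.end} applies the resulting estimate three times.

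\subsection{Construction of the approximate solution}\label{S.cons}
Let $(\eta,v)$ be given by Proposition~\ref{P.RL}, and set
\[\bar u_1\equiv\frac{-\bar h_2v}{\bar h_1+\gamma\bar h_2},\qquad\bar u_2\equiv\frac{\bar h_1v}{\bar h_1+\gamma\bar h_2},\qquad\Url\equiv(0,\eta,\bar u_1,\bar u_2)^\top.\]
Then $\bar u_2-\gamma\bar u_1=v$ and $\bar h_1\bar u_1+\bar h_2\bar u_2=0$, so the momentum $\bar m\equiv\gamma\bar h_1\bar u_1+\bar h_2\bar u_2$ equals $g\vr^2\bar h_2\bar u_2$. By Lemma~\ref{L.calc}, on $[0,T_1/M]$,
\begin{equation}\label{estRL}
|\Url|_{H^{s+1}}+|\partial_t\Url|_{H^s}\leq C_0M,\qquad|\bar m|_{H^s}+|\partial_t\bar m|_{H^s}\leq C_0M\vr^2.
\end{equation}

\begin{Proposition}\label{P.cons}
There is $\Uapp\in C([0,T_1/M];H^{s+1})\cap C^1([0,T_1/M];H^s)$ such that, with $R\equiv\partial_t\Uapp+\partial_xF(\Uapp)$,
\[|\Uapp-\Url|_{H^{s+1}}\leq C_0M\vr,\qquad|R|_{H^s}\leq C_0M\vr\,(M+\vr).\]
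\end{Proposition}

\begin{proof}
In terms of the accelerations $a_i\equiv\partial_t\bar u_i+\bar u_i\partial_x\bar u_i$, system~\eqref{RL} says that
\[\partial_t\bar h_i+\partial_x(\bar h_i\bar u_i)=0\quad(i=1,2),\qquad a_2+g\partial_x\eta=\gamma a_1.\]
Since $\bar h_1+\bar h_2=D$, it follows that
\[\partial_t\bar m+\partial_x(\gamma\bar h_1\bar u_1^2+\bar h_2\bar u_2^2)=\gamma\bar h_1a_1+\bar h_2a_2=\gamma Da_1-g\bar h_2\partial_x\eta.\]
This is the identity $a_1+\partial_xp=\partial_t\bar m/(\gamma D)$, where the approximate lid pressure $p$ is defined by
\[p\equiv-k\eta-q,\qquad k\equiv\frac g{\gamma\delta D},\qquad q\equiv\frac1{\gamma D}\Big(\frac g2\eta^2+\gamma\bar h_1\bar u_1^2+\bar h_2\bar u_2^2\Big).\]
We take
\[\Uapp\equiv(\vr p,\ \eta,\ \theta\bar u_1,\ \bar u_2)^\top,\qquad\theta\equiv1+k\vr^2,\]
whose depths are $\bar h_1+\vr^2p$ and $\bar h_2$. Using $\partial_x(\bar h_1\bar u_1)=\partial_t\eta$, we compute
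\begin{align*}
R_1&=\vr\big(\partial_tp+k\partial_x(\bar h_1\bar u_1)+\theta\partial_x(p\bar u_1)\big)=\vr\big(\theta\partial_x(p\bar u_1)-\partial_tq\big),& R_2&=0,\\
R_3&=\partial_t\bar m/(\gamma D)+(\theta-1)\partial_t\bar u_1+(\theta^2-1)\bar u_1\partial_x\bar u_1,& R_4&=\partial_t\bar m/D.
\end{align*}
Both $p\bar u_1$ and $q$ are polynomials in $\Url$ with no constant or linear term. Thus~\eqref{estRL} gives $|R_1|_{H^s}\leq C_0M^2\vr$. It also gives $|R_3|_{H^s}+|R_4|_{H^s}\leq C_0M\vr^2$ and the bound on $\Uapp-\Url$.
\end{proof}

\subsection{Properties of the system, and stability}\label{S.stab}
Besides~\eqref{factor}, we use three facts which can be read off from $F$ and $A$. Let $\e_1\equiv(1,0,0,0)^\top$.

\smallskip
\noindent(a) \emph{The flux is quadratic, with one singular nonlinear term:}
\[F(U)=A[0]U+G(U)+\vr^{-1}\zeta_2w\,\e_1,\qquad G(U)\equiv\big(\zeta_1u_1,\ \zeta_2u_2,\ \tfrac12u_1^2,\ \tfrac12u_2^2\big)^\top.\]
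The Jacobian matrix $B[U]$ of $G$ is linear in $U$ and contains no parameter.

\smallskip
\noindent(b) \emph{The variables $PU\equiv(\vr\zeta_1,\zeta_2,w)^\top$ are slow.} Indeed, since $1-\gamma=g\vr^2$, their flux
\[PF(U)=\big(h_1u_1+h_2u_2,\ \ h_2u_2,\ \ g(\zeta_2-\vr\zeta_1)+\tfrac12(u_2^2-u_1^2)\big)^\top\]
is a polynomial in $U$ with bounded coefficients, vanishing at $0$. The matrix $S[U]$ is an affine function of $PU$, again with bounded coefficients.

\smallskip
\noindent(c) \emph{The vector $\e\equiv D^{-1}(0,0,1,1)^\top$ satisfies}
\[P\e=0,\qquad A[U]\e=\vr^{-1}\e_1+b[U],\qquad\text{where }b[U]\equiv D^{-1}(\zeta_1,h_2,u_1,u_2)^\top,\]
because $h_1+h_2=D+\vr\zeta_1$.

\begin{Lemma}[Uniform stability]\label{L.stab}
Let $\lambda,K_0,K>0$. There are $C_\star=C(K_0,\lambda^{-1})\geq1$, independent of $K$, and $\tau>0$ with $\tau^{-1}=C(K,K_0,\lambda^{-1})$, with the following property. Let $0<t_*\leq\tau/K$, and let $U,V\in C([0,t_*];H^{s+1})\cap C^1([0,t_*];H^s)$ satisfy, on $[0,t_*]$,
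\[\partial_tU+\partial_xF(U)=0,\qquad\partial_tV+\partial_xF(V)=R,\qquad|U|_{H^{s+1}},\ |V|_{H^{s+1}},\ |R|_{H^s}\leq K.\]
Assume that $\ul U\equiv\frac12(U+V)$ satisfies $|\ul U(0)|_{H^s}\leq K_0$ and $S[\ul U(0)]\geq\lambda$. Then, for $t\in[0,t_*]$, one has $S[\ul U(t)]\geq\lambda/2$ and
\begin{equation}\label{stab}
|(V-U)(t)|_{H^s}\leq C_\star\Big(|(V-U)(0)|_{H^s}+\int_0^t|R(t')|_{H^s}\,dt'\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $W\equiv V-U$. Underlined letters refer to $\ul U$ and dotted letters to $W$, so that $PW=(\vr\dot\zeta_1,\dot\zeta_2,\dot w)^\top$. We write $A,B,S,b$ for the values at $\ul U$. As $F$ is quadratic, $F(V)-F(U)=AW$, whence
\begin{equation}\label{eqW}
\partial_tW+\partial_x(AW)=R.
\end{equation}

\noindent\emph{The slow variables.} Applying $P$ to the equations for $U$ and $V$, we get from (b)
\begin{equation}\label{slow}
|\partial_tP\ul U|_{H^s}\leq C(K)K,\qquad|\partial_tPW|_{H^{s-1}}\lesssim C(K)|W|_{H^s}+|R|_{H^s}.
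\end{equation}
In particular $|P\ul U(t)-P\ul U(0)|_{H^s}\leq C(K)\tau$. For $\tau$ small enough we therefore have, on $[0,t_*]$,
\begin{equation}\label{coef}
|P\ul U|_{H^s}\leq C(K_0),\qquad\lambda/2\leq S\leq C(K_0),\qquad|\partial_tS|_{L^\infty}+|\partial_xS|_{L^\infty}\leq C(K)K.
\end{equation}

\noindent\emph{The corrected unknown.} Define
\begin{equation}\label{defZ}
Z\equiv\Lambda^sW+\kappa\,\e,\qquad\kappa\equiv[\Lambda^s,\ul w]\dot\zeta_2+[\Lambda^s,\ul\zeta_2]\dot w.
\end{equation}
By~\eqref{KP} and~\eqref{KP2}, $Z\in C([0,t_*];H^1)\cap C^1([0,t_*];L^2)$. By~\eqref{KP} and~\eqref{coef}, $|\kappa|_{L^2}\leq C(K_0)|PW|_{H^s}$. Moreover $|PW|_{H^s}=|PZ|_{L^2}$, because $P\e=0$. So $\kappa$ is controlled by either of $|W|_{H^s}$ and $|Z|_{L^2}$, and
\begin{equation}\label{equiv}
|Z|_{L^2}\leq C(K_0)|W|_{H^s},\qquad|W|_{H^s}\leq C(K_0)|Z|_{L^2}.
\end{equation}
Using first (a) and then (c), we obtain the key cancellation:
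\[\Lambda^s(AW)=A\Lambda^sW+\vr^{-1}\kappa\,\e_1+[\Lambda^s,B]W=AZ-\kappa b+[\Lambda^s,B]W.\]
Applying $\Lambda^s$ to~\eqref{eqW} thus gives
\begin{equation}\label{eqZ}
\partial_tZ+\partial_x(AZ)=\mathcal R,\qquad\mathcal R\equiv\Lambda^sR+(\partial_t\kappa)\e+\partial_x\big(\kappa b-[\Lambda^s,B]W\big).
\end{equation}
We have $|b|_{W^{1,\infty}}\leq C(K)$ and, by~\eqref{KP} and~\eqref{KP2},
\[|\kappa|_{H^1}+\big|[\Lambda^s,B]W\big|_{H^1}\lesssim K|W|_{H^s}.\]
Since $\kappa$ involves only slow variables,~\eqref{KP2} and~\eqref{slow} yield
\[|\partial_t\kappa|_{L^2}\lesssim C(K)K|W|_{H^s}+|P\ul U|_{H^s}\big(C(K)|W|_{H^s}+|R|_{H^s}\big).\]
Here we use $|P\ul U|_{H^s}\lesssim K$ in front of $W$, and $|P\ul U|_{H^s}\leq C(K_0)$ in front of $R$. Altogether,
\begin{equation}\label{estR}
|\mathcal R|_{L^2}\leq C(K)K|W|_{H^s}+C(K_0)|R|_{H^s}.
\end{equation}

\noindent\emph{The energy.} Let $E\equiv(SZ,Z)$. By~\eqref{factor}, $\partial_x(AZ)=\partial_x(\ul u_1Z)+J\partial_x(SZ)$. As $J$ is constant and symmetric, $(J\partial_x(SZ),SZ)=0$. Pairing~\eqref{eqZ} with $2SZ$ and integrating by parts, we find
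\[\frac{dE}{dt}=\Big(\big(\partial_tS+\ul u_1\partial_xS-(\partial_x\ul u_1)S\big)Z,Z\Big)+2(\mathcal R,SZ).\]
By~\eqref{coef},~\eqref{equiv} and~\eqref{estR},
\[\frac{dE}{dt}\leq C(K,K_0,\lambda^{-1})KE+C(K_0,\lambda^{-1})|R|_{H^s}E^{1/2}.\]
Decrease $\tau$ so that $C(K,K_0,\lambda^{-1})\tau\leq1$. Gronwall's lemma then gives~\eqref{stab}, since $E^{1/2}$ and $|W|_{H^s}$ are equivalent up to a factor $C(K_0,\lambda^{-1})$.
\end{proof}

\subsection{Completion of the proof}\label{S.end}
Let $U^0$ be the initial data of Theorem~\ref{T.mr}, and $m(U)\equiv\gamma h_1u_1+h_2u_2$. Substituting $u_2^0=v^0+\gamma u_1^0$ gives
\begin{equation}\label{data}
\gamma(D+\vr\zeta_1^0)\,u_1^0=m(U^0)-h_2^0v^0.
\end{equation}
Since $D+\vr\zeta_1^0=h_1^0+h_2^0\geq2h_0$, Lemma~\ref{L.calc} and~\eqref{condE} show that $|U^0|_{H^{s+1}}\leq K_0$ for some $K_0=C_0M$. By~\eqref{condFS}, the block $\left(\begin{smallmatrix}g&w\\w&h_2\end{smallmatrix}\right)$ of $S[U^0]$ has determinant at least $gh_0$, and its trace lies in $(0,C_0]$. As $h_1^0\geq h_0$, we get $S[U^0]\geq2\lambda$ for some $\lambda>0$ with $\lambda^{-1}=C_0$. Let $U$ be the maximal solution given by Proposition~\ref{P.local}.

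\medskip
\noindent\emph{Proof of item 2.} Take $C_\star=C(K_0,\lambda^{-1})$ from Lemma~\ref{L.stab}, then $K\equiv2C_\star K_0$, then the corresponding $\tau$. Suppose that $|U|_{H^{s+1}}\leq K$ on $[0,t_*]$, where $t_*<T_{\max}$ and $t_*\leq\tau/K$. This is true for small $t_*$.

We apply Lemma~\ref{L.stab} to the exact solutions $V=0$ and $V(t,x)=U(t,x+y)$, $y\in\RR$. This is legitimate because $S$ is affine, so that $S[\ul U(0)]=\frac12S[U^0]+\frac12S[V(0)]\geq\lambda$ in both cases. In the second case we divide~\eqref{stab} by $|y|$ and let $y\to0$. The outcome is
\[|U(t)|_{H^s}\leq C_\star|U^0|_{H^s},\qquad|\partial_xU(t)|_{H^s}\leq C_\star|\partial_xU^0|_{H^s}.\]
Adding the squares, we get $|U|_{H^{s+1}}\leq K/2$ on $[0,t_*]$. The choice $y=0$ also gives $S[U]\geq\lambda/2$, so $U$ stays in a fixed compact subset of $\Omega$. By continuity and Proposition~\ref{P.local}, $T_{\max}>\tau/K$ and the bound holds up to that time. Writing $\tau/K=T_2/M$, we have $T_2^{-1}\leq C_0$ and
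\begin{equation}\label{unif}
|U|_{H^{s+1}}\leq C_0M\qquad\text{on }[0,T_2/M].
\end{equation}

\noindent\emph{Proof of item 3.} The analogue of~\eqref{data} for $\Url$ is $\gamma D\bar u_1(0)=\bar m(0)-h_2^0v^0$. Subtracting, we obtain
\[\gamma D\big(u_1^0-\bar u_1(0)\big)=m(U^0)-\bar m(0)-\gamma\vr\zeta_1^0u_1^0,\qquad u_2^0-\bar u_2(0)=\gamma\big(u_1^0-\bar u_1(0)\big).\]
By~\eqref{condE},~\eqref{estRL} and Proposition~\ref{P.cons}, it follows that
\[|U^0-\Uapp(0)|_{H^s}\leq C_0M\vr.\]
Hence $S[\frac12(U^0+\Uapp(0))]\geq2\lambda-C_1\vr$ for some $C_1=C(M,h_0^{-1})$. Also, by~\eqref{estRL},~\eqref{unif} and Proposition~\ref{P.cons}, the norms $|U|_{H^{s+1}}$, $|\Uapp|_{H^{s+1}}$ and $|R|_{H^s}$ are bounded on $[0,\min\{T_1,T_2\}/M]$ by $C_2M$, for some $C_2=C(M,h_0^{-1})$. Let $\tau'$ be given by Lemma~\ref{L.stab} when $K_0=K=C_2M$, and put $T\equiv\min\{1,T_1,T_2,\tau'/C_2\}$. We claim that
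\begin{equation}\label{err}
|(U-\Uapp)(t)|_{H^s}\leq C_0M\vr\,\big(1+(M+\vr)t\big)\qquad\text{for }0\leq t\leq T/M.
\end{equation}
If $C_1\vr\leq\lambda$, this is Lemma~\ref{L.stab} with $V=\Uapp$. Otherwise it is trivial, since the left-hand side is at most $2C_2M\leq2C_2C_1\lambda^{-1}M\vr$.

As $Mt\leq1$, Proposition~\ref{P.cons} and~\eqref{err} give
\[|(U-\Url)(t)|_{H^s}\leq C_0M\vr\,(1+\vr t).\]
This contains the bound on $\zeta_1$ in~\eqref{estfast}, and also~\eqref{estslow}, because $v=\bar u_2-\gamma\bar u_1$. Finally, $m$ is a polynomial with bounded coefficients and $m(\Url)=\bar m$, so
\[|m(U)|_{H^s}\leq|\bar m|_{H^s}+C_0|U-\Url|_{H^s}\leq C_0M\vr\,(1+\vr t).\]
This proves Theorem~\ref{T.mr}.\qed

\begin{Remark}\label{R.end}
The proof of item 2 and of~\eqref{unif} used only~\eqref{condFS} and the bound $|U^0|_{H^{s+1}}\leq C_0M$. It needs neither~\eqref{condRL} nor well-prepared data. In the case $\epsilon M\vr^2>c$ of Remark~\ref{R.hyp} one has $\vr^{-1}\leq C_0$, and~\eqref{estfast} follows directly from~\eqref{unif}.
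\end{Remark}

\appendix
\section{Proof of Proposition~\ref{P.RL}}\label{S.app}
Let $X=(\eta,v)^\top$, $Q\equiv\bar h_1+\gamma\bar h_2$ and $f(\eta)\equiv\bar h_1\bar h_2/Q$. Then $f'=(\bar h_1^2-\gamma\bar h_2^2)/Q^2$ and $f''=-2\gamma D^2/Q^3$, so that~\eqref{RL} reads
\[\partial_tX+N[X]\partial_xX=0,\qquad N[X]\equiv\begin{pmatrix}f'v&f\\\beta&f'v\end{pmatrix},\qquad\beta\equiv g-\frac{\gamma D^2v^2}{Q^3}.\]
The matrix $\Sigma\equiv\operatorname{diag}(\beta,f)$ is a symmetrizer. It is positive definite where
\[\mu(X)\equiv\min\{\bar h_1,\ \bar h_2,\ Q^3-\gamma D^2v^2/g\}\]
is positive. Initially $\mu(X)\geq h_0$, by~\eqref{condFS} and~\eqref{condRL}, so Proposition~\ref{P.local} provides a unique maximal solution.

Let $K>M$, and consider an interval $[0,t_*]$ on which $|X|_{H^{s+1}}\leq K$ and $\mu(X)\geq h_0/2$. Write $C_K$ for constants $C(K,h_0^{-1})$. By Lemma~\ref{L.calc},
\begin{equation}\label{dtX}
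|\partial_tX|_{H^s}+|N[X]-N[0]|_{H^{s+1}}\leq C_KK.
\end{equation}
The function $Y\equiv\Lambda^{s+1}X$ solves $\partial_tY+N\partial_xY=-[\Lambda^{s+1},N]\partial_xX$. The coefficients are Lipschitz and the right-hand side is in $L^2$ by~\eqref{KP}, so the usual energy identity holds, by Friedrichs' mollification:
\[\frac d{dt}(\Sigma Y,Y)=\big((\partial_t\Sigma+\partial_x(\Sigma N))Y,Y\big)-2\big([\Lambda^{s+1},N]\partial_xX,\Sigma Y\big)\leq C_KK(\Sigma Y,Y).\]
Suppose that $t_*\leq\tau/K$. Then $|X(t)-X(0)|_{L^\infty}\leq C_K\tau$ by~\eqref{dtX}. If $\tau^{-1}=C(K,h_0^{-1})$ is large enough, we deduce that on $[0,t_*]$
\[\mu(X)\geq\tfrac34h_0,\qquad\Sigma[X(t)]\geq\tfrac12\Sigma[X(0)],\qquad(\Sigma Y,Y)(t)\leq2(\Sigma Y,Y)(0).\]
Hence $|X|_{H^{s+1}}\leq C'M$, where $C'=C(M,h_0^{-1})\geq1$ does not depend on $K$. Choose $K=2C'M$. By continuity and Proposition~\ref{P.local}, the solution and these bounds extend to $[0,\tau/K]$. Together with~\eqref{dtX}, this proves the proposition with $T_1=\tau/(2C')$.\qed

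\end{document}
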